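\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Second-Order Coding Theorem for Channels with State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tomamichel and Tan determined the optimum second-order coding rate of a discrete memoryless channel whose state sequence has an arbitrary distribution and is known at both terminals. We give a short proof of their theorem, in full generality and with the same order of error at finite blocklength. The converse uses no codeword types and no local analysis of the mutual information. Instead, linear programming duality shows that a codeword with the wrong information variance either loses mean information or shifts one of two fixed statistics of the channel output. Tilting the capacity-achieving output distribution by these two statistics handles all codewords at once. The expansions with logarithmic remainder for i.i.d.\ and Markov states follow in a few lines.
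\end{abstract}

\section{Introduction}

We consider a discrete memoryless channel (DMC) governed by a sequence of states from a finite set. The encoder and the decoder both know the whole sequence in advance, and nothing is assumed about its distribution. Tomamichel and Tan~\cite[Thm.~4]{TT14} found the optimum second-order coding rate in this setting. Their theorem rests on the fact that the smallest error probability of a length-$n$ code with $M$ messages is
\begin{equation}
\Exp\Bigg[\Phi\Bigg(\frac{\log M-\sum_{k=1}^n C_{S_k}}{\sqrt{\sum_{k=1}^n V_{S_k}}}\Bigg)\Bigg]+O\bigg(\frac{\log n}{\sqrt n}\bigg), \label{eq:intro}
\end{equation}
where $C_s$ and $V_s$ are the capacity and the information dispersion in state $s$, and $\Phi$ is the standard normal distribution function. The upper bound on the error probability is routine. The purpose of this paper is to give a simple proof of the lower bound, and hence of the theorem.

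\subsection{Main Results and Technical Contributions}

The difficulty in the converse is the following. Fix the state sequence and a codeword, and let $L$ be the log-likelihood ratio of the channel output against the capacity-achieving output distribution $Q$. The mean of $L$ is at most $\mu=\sum_k C_{s_k}$, as we would like. However, its variance $\sigma^2$ depends on the codeword and can be far from $\tau^2=\sum_k V_{s_k}$.

Our observation is that this discrepancy can be detected at the channel output. The capacity-achieving input distributions form a polytope on which the information variance is linear. Linear programming duality therefore supplies a constant $\lambda$ and two additive functions $G^+,G^-$ of the output, both of mean zero under $Q$, such that every codeword satisfies
\begin{equation*}
\pm(\sigma^2-\tau^2)\le \Exp[G^\pm]+\lambda\,(\mu-\Exp[L]).
\end{equation*}
We apply the usual one-shot converse with $Q\cdot(e^{\theta G^+}+e^{\theta G^-})$ in place of $Q$, where $\theta$ is of order $\sqrt{(\log n)/n}$. This pushes the mean of the log-likelihood ratio at least $\theta|\sigma^2-\tau^2|$ below $\mu$, which is enough to make up for the wrong variance. It costs only $O(\log n)$ in $\log M$.

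This step replaces three ingredients of the original converse:
\begin{enumerate}
\item the mixture of output distributions over all conditional types, with its tailored one-shot bound~\cite[Prop.~11 and Sec.~VI-B]{TT14};
\item the quadratic decay of the mutual information and the Lipschitz continuity of the information variance near the optimal input~\cite[Lem.~15]{TT14};
\item the uniform optimization over types near to and far from the optimal input, with rare states treated separately~\cite[Lem.~16]{TT14}.
\end{enumerate}
The entire converse consists of Lemmas~\ref{lem:vh}, \ref{lem:dual} and~\ref{lem:mismatch} and the proof of Proposition~\ref{prop:converse}. The only results quoted in the proof of the general theorem are the four textbook facts in Section~\ref{sec:tools}.

We also recover the expansions for i.i.d.\ and Markov states~\cite[Thms.~6 and~8]{TT14}. For these we read the expectation in~\eqref{eq:intro} as the approximate distribution function of a single sum, which avoids the series expansion and the Hermite polynomial estimates used in~\cite{TT14}. The results themselves are due to Tomamichel and Tan; our contribution is the proof. We do not revisit their other examples, or their first-order results on cost constraints and optimistic capacity.

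\subsection{Related Work}

The normal approximation for a single DMC goes back to Strassen~\cite{Strassen}. His converse, and those in~\cite{PPV10,TT13,Tan14}, sort codewords by type and use the quadratic decay of the mutual information. That property is delicate. Cao and Tomamichel~\cite{CT22} identified gaps in its earlier proofs and gave a complete one, and Nakibo\u{g}lu and Cheng~\cite{NC23} obtained explicit constants through polyhedral convexity.

The simplest earlier converse that we know is Hayashi's~\cite{Hayashi09}, for a single DMC. It needs no quadratic decay. It mixes the output distributions of all input types, separates the nearly optimal types from the others, and then lets the neighborhood of optimal types shrink, which leaves a remainder $o(\sqrt n)$ in $\log M$. Our argument needs none of these three steps and gives the remainder $O(\log n)$. Because it sums a single-letter inequality, uniformity in the state sequence requires no extra work.

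Several of our ingredients have precedents. Output distributions close to $Q$ appear in the third-order converse of~\cite{TT13}, which mixes over a net of them. The work closest to our tilt is Moulin's fourth-order analysis~\cite{Moulin}, where the optimal distributions receive corrections of order $n^{-1/2}$ determined by the gradient of the information variance. Kostina and Verd\'u~\cite{KV15} modify the information density by a Lagrange multiplier term in order to handle input costs. Linear programming has also been applied to the $n$-letter converse itself~\cite{Matthews}; the program used here is a different, single-letter one. We have not seen Lemma~\ref{lem:dual}, or its combination with Lemma~\ref{lem:mismatch}, in the literature. The one-shot bounds are known~\cite{Feinstein,VH94,HN03}, and our direct part is that of~\cite{TT14}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} gives the definitions and the quoted facts, and Section~\ref{sec:results} states the results. Section~\ref{sec:oneshot} proves the two one-shot bounds. The general theorem is proved in Section~\ref{sec:proof} and specialized in Section~\ref{sec:special}.

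\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Basic Definitions}

The input, output and state alphabets $\cX$, $\cY$ and $\cS$ are finite, and logarithms are natural. In state $s$ the channel is $W_s(y|x):=W(y|x,s)$. An input distribution $P$ induces the output distribution $PW_s$. The mutual information $I(P,W_s)$ and the \emph{conditional information variance} $V(P,W_s)$ are the averages, over $x\sim P$, of the mean and the variance of
\begin{equation*}
\log\frac{W_s(Y|x)}{PW_s(Y)},\qquad Y\sim W_s(\cdot|x).
\end{equation*}
The capacity of $W_s$ is $C_s:=\max_P I(P,W_s)$. We make the following assumption throughout.
\begin{itemize}
\item[(A)] For each $s\in\cS$, all capacity-achieving input distributions $P$ of $W_s$ give the same value $V_s:=V(P,W_s)$, and $V_{\min}:=\min_s V_s>0$.
\end{itemize}
The second-order results of~\cite{TT14} are stated for unique capacity-achieving inputs with $V_{\min}>0$, and a footnote there points out that the weaker condition (A) suffices.

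If $T_{s^n}$ is the empirical distribution of $s^n\in\cS^n$, we write
\begin{equation*}
C(T_{s^n}):=\frac1n\sum_{k=1}^n C_{s_k}\qquad\text{and}\qquad V(T_{s^n}):=\frac1n\sum_{k=1}^n V_{s_k}.
\end{equation*}

\subsection{Codes for Channels with States}

For each $n$, the state sequence $S^n$ has an arbitrary distribution on $\cS^n$, and no consistency between blocklengths is required. Given $x^n$ and $s^n$, the output has distribution $\prod_k W_{s_k}(y_k|x_k)$. A \emph{code} with $M$ messages consists of an encoder $\{1,\dots,M\}\times\cS^n\to\cX^n$ and a decoder $\cY^n\times\cS^n\to\{1,\dots,M\}$. The message is uniform and independent of $S^n$. Let $\eps_n^*(M)$ be the smallest average error probability of such a code, and let
\begin{equation*}
M_n^*(\eps):=\sup\{M\in\mathbb{N}\mid \eps_n^*(M)\le\eps\}.
\end{equation*}

\subsection{Definition of the Optimum Second-Order Coding Rate}

Let $\eps\in(0,1)$, $\beta>0$ and $R\in\mathbb{R}$. Call $r\in\mathbb{R}$ \emph{achievable} if there are numbers $\eps_n\ge0$ such that
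\begin{equation*}
\liminf_{n\to\infty}\frac{\log M_n^*(\eps_n)-nR}{n^\beta}\ge r\qquad\text{and}\qquad\limsup_{n\to\infty}\eps_n\le\eps .
\end{equation*}
Let $\Lambda(\eps,\beta\,|\,R)$ be the supremum of the achievable $r$, with $\sup\emptyset=-\infty$. The \emph{$\eps$-capacity} and the \emph{$(\eps,\beta)$-optimum second-order coding rate} of~\cite{TT14} are, respectively,
\begin{equation*}
C_\eps:=\Lambda(\eps,1\,|\,0)\qquad\text{and}\qquad\Lambda(\eps,\beta):=\Lambda(\eps,\beta\,|\,C_\eps).
\end{equation*}

\subsection{Standard Tools}\label{sec:tools}

\begin{itemize}
\item[(F1)] \emph{Capacity conditions}~\cite[Thm.~4.5.1]{Gallager}. If $P$ achieves the capacity of $W_s$, then $D(W_s(\cdot|x)\|PW_s)\le C_s$ for all $x$, with equality when $P(x)>0$. Here $D$ is the relative entropy.

\item[(F2)] \emph{Linear programming duality}~\cite[Sec.~7.4]{Schrijver}. If $\max\{f^{\mathsf T}p\mid Ap=q,\ p\ge0\}$ exists, then it equals $q^{\mathsf T}z$ for some $z$ with $A^{\mathsf T}z\ge f$.
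\end{itemize}
In the next two facts, $Z$ is a sum of $n$ independent random variables with values in $[-b,b]$, and $\sigma^2:=\Var[Z]$.
\begin{itemize}
\item[(F3)] \emph{Hoeffding's bounds}~\cite{Hoeffding}. For real $\theta$ and $u>0$, and for either sign,
\begin{equation*}
\Exp\big[e^{\theta(Z-\Exp[Z])}\big]\le e^{nb^2\theta^2/2}\qquad\text{and}\qquad\Pr\big[\pm(Z-\Exp[Z])\ge u\big]\le e^{-u^2/(2nb^2)}.
\end{equation*}

\item[(F4)] \emph{Berry-Esseen theorem}~\cite[Sec.~XVI.5]{Feller}. If $\sigma>0$, then for all real $z$,
\begin{equation*}
\big|\Pr[Z-\Exp[Z]\le z\sigma]-\Phi(z)\big|\le 12\,b/\sigma .
\end{equation*}
This is the usual bound $6\rho/\sigma^3$, since the sum $\rho$ of the third absolute central moments is at most $2b\sigma^2$.
\end{itemize}

\section{Results for the Second-Order Coding Rate}\label{sec:results}

\subsection{General States}

Define the increasing function
\begin{equation*}
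F_n(\gamma):=\Exp\Bigg[\Phi\Bigg(\frac{\gamma-nC(T_{S^n})}{\sqrt{nV(T_{S^n})}}\Bigg)\Bigg],
\qquad\text{and let}\qquad
K(r\,|\,R,\beta):=\limsup_{n\to\infty}F_n(nR+n^\beta r).
\end{equation*}

\begin{theorem}[{Tomamichel and Tan~\cite[Thm.~4]{TT14}}]\label{thm:main}
For all $\eps\in(0,1)$ and $\beta\in[\frac12,1)$,
\begin{equation*}
\Lambda(\eps,\beta)=\sup\{r\mid K(r\,|\,C_\eps,\beta)\le\eps\}.
\end{equation*}
\end{theorem}

The proof also identifies the centering constant, in agreement with~\cite[Thm.~1]{TT14}, as
\begin{equation}
C_\eps=\sup\{R\mid J(R)\le\eps\},\qquad\text{where}\quad J(R):=\limsup_{n\to\infty}\Pr[C(T_{S^n})\le R]. \label{eq:capacity}
\end{equation}
Both formulas come from the following precise form of~\eqref{eq:intro}; compare~\cite[Props.~13 and~14]{TT14}.

\begin{theorem}[Uniform Normal Approximation]\label{thm:uniform}
There is a constant $c$, depending only on $W$, such that for all $n\ge2$, all $M\ge1$ and every distribution of $S^n$,
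\begin{equation*}
\big|\eps_n^*(M)-F_n(\log M)\big|\le\frac{c\log n}{\sqrt n}.
\end{equation*}
The same holds for the maximum error probability.
\end{theorem}

\subsection{Specializations to I.I.D.\ and Markov States}

\begin{corollary}[{\cite[Thms.~6 and~8]{TT14}}]\label{cor:special}
Suppose that $S_1,S_2,\dots$ are i.i.d., or form a stationary, irreducible and aperiodic Markov chain. Then, for every $\eps\in(0,1)$,
\begin{equation*}
\log M_n^*(\eps)=n\Exp[C_{S_1}]+\sqrt{n\Upsilon}\,\Phi^{-1}(\eps)+O(\log n),
\end{equation*}
where
\begin{equation*}
\Upsilon:=\Exp[V_{S_1}]+\Var[C_{S_1}]+2\sum_{j=1}^\infty\Cov[C_{S_1},C_{S_{1+j}}].
\end{equation*}
The covariances vanish in the i.i.d.\ case.
\end{corollary}

\section{Statements and Proofs of One-Shot Bounds}\label{sec:oneshot}

In this section $\sW$ is any channel between finite sets, without state. A code is given by codewords $x_1,\dots,x_M$ and disjoint decoding sets $D_1,\dots,D_M$. Both lemmas are known and hold for every real $\gamma$. We include their proofs for completeness.

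\begin{lemma}[Feinstein~\cite{Feinstein}]\label{lem:feinstein}
Let $(X,Y)\sim P(x)\sW(y|x)$ and $Q:=P\sW$. There is a code with $M$ messages whose maximum error probability is at most
\begin{equation*}
p:=\Pr\big[\sW(Y|X)\le e^\gamma Q(Y)\big]+Me^{-\gamma}.
\end{equation*}
\end{lemma}

\begin{proof}
The sets $A_x:=\{y\mid\sW(y|x)>e^\gamma Q(y)\}$ satisfy $Q(A_x)\le e^{-\gamma}$. Suppose that $x_1,\dots,x_{m-1}$ have been chosen, where $m\le M$, and put $U:=\bigcup_{j<m}A_{x_j}$. Then $\Pr[Y\notin A_X\setminus U]\le\Pr[Y\notin A_X]+Q(U)\le p$. So some $x_m$ has error probability at most $p$ with the decoding set $D_m:=A_{x_m}\setminus U$.
\end{proof}

\begin{lemma}[Verd\'u-Han~\cite{VH94}, Hayashi-Nagaoka~\cite{HN03}]\label{lem:vh}
Let $\nu$ be a nonnegative measure on the output alphabet, of total mass $\|\nu\|$. The average error probability of any code with $M$ messages is at least
\begin{equation*}
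\min_x\ \Pr_{Y\sim\sW(\cdot|x)}\big[\sW(Y|x)\le e^\gamma\nu(Y)\big]-\frac{e^\gamma\|\nu\|}{M}.
\end{equation*}
\end{lemma}

\begin{proof}
For $x=x_m$, the displayed probability is at most $\sW(D_m^{\mathrm c}|x_m)+e^\gamma\nu(D_m)$. Average over $m$ and use $\sum_m\nu(D_m)\le\|\nu\|$.
\end{proof}

\section{Proof of the General Second-Order Result}\label{sec:proof}

For each $s$, fix a capacity-achieving input distribution $P_s^*$, and let $Q_s:=P_s^*W_s$. By (F1),
\begin{equation*}
i_s(x,y):=\log\frac{W_s(y|x)}{Q_s(y)}
\end{equation*}
is finite whenever $W_s(y|x)>0$. Let $d_s(x)$ and $v_s(x)$ be the mean and the variance of $i_s(x,Y)$ for $Y\sim W_s(\cdot|x)$. Again by (F1), $d_s(x)\le C_s$, with equality on the support of $P_s^*$.

The key to the converse is the following single-letter inequality.

\begin{lemma}[Dual Bound on the Variance]\label{lem:dual}
There are functions $g_s^+,g_s^-:\cY\to\mathbb{R}$ with mean zero under $Q_s$, and a constant $\lambda>0$, such that for all $s\in\cS$ and $x\in\cX$,
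\begin{equation}
\pm\big(v_s(x)-V_s\big)\le\sum_yW_s(y|x)\,g_s^\pm(y)+\lambda\big(C_s-d_s(x)\big). \label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and a sign. Consider maximizing $\pm\sum_xP(x)(v_s(x)-V_s)$ over vectors $P\ge0$ subject to
\begin{equation*}
\sum_xP(x)W_s(y|x)=Q_s(y)\quad(y\in\cY),\qquad\qquad\sum_xP(x)\big(C_s-d_s(x)\big)=0.
\end{equation*}
The vector $P_s^*$ is feasible. Every feasible $P$ is a probability distribution with $PW_s=Q_s$, so $I(P,W_s)=\sum_xP(x)d_s(x)=C_s$. Hence (A) gives $\sum_xP(x)v_s(x)=V(P,W_s)=V_s$, and the maximum is $0$.

By (F2), there are multipliers $g_s^\pm(y)$ and $\lambda$ that satisfy~\eqref{eq:dual} and have dual value $\sum_yQ_s(y)g_s^\pm(y)=0$. Since $d_s(x)\le C_s$, increasing $\lambda$ preserves~\eqref{eq:dual}. Thus one positive $\lambda$ serves all states and both signs.
\end{proof}

Choose $b$ so that $|g_s^\pm(y)|\le b$ always and $|i_s(x,y)|\le b$ whenever $W_s(y|x)>0$. Fix $n\ge2$ and $s^n\in\cS^n$, and set
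\begin{gather*}
\sW(y^n|x^n):=\prod_{k=1}^nW_{s_k}(y_k|x_k),\qquad Q(y^n):=\prod_{k=1}^nQ_{s_k}(y_k),\\
\mu:=\sum_{k=1}^nC_{s_k},\qquad\tau^2:=\sum_{k=1}^nV_{s_k},\qquad u:=b\sqrt{n\log n},\qquad\theta:=\frac{4u}{\tau^2}.
\end{gather*}
With this $u$, the tail bound in (F3) equals $n^{-1/2}$. In this section, the constants in $O(\cdot)$ depend only on $W$. Since $nV_{\min}\le\tau^2\le nb^2$, we have $1/\tau=O(n^{-1/2})$ and $\theta=O(\sqrt{(\log n)/n})$.

We prove the following two bounds for the channel $\sW$ and every $M\ge1$.

\begin{proposition}[Direct Part]\label{prop:direct}
Some code with $M$ messages has maximum error probability at most
\begin{equation*}
\Phi\bigg(\frac{\log M-\mu+\frac12\log n}{\tau}\bigg)+O(n^{-1/2}).
\end{equation*}
\end{proposition}

\begin{proposition}[Converse Part]\label{prop:converse}
Every code with $M$ messages has average error probability at least
\begin{equation*}
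\Phi\bigg(\frac{\log M-\mu-O(\log n)}{\tau}\bigg)-O(n^{-1/2}).
\end{equation*}
\end{proposition}

\subsection{Direct Part}

\begin{proof}[Proof of Proposition~\ref{prop:direct}]
Draw the inputs $X_k\sim P_{s_k}^*$ independently. The output $Y^n$ then has distribution $Q$, and the log-likelihood ratio is $L^*:=\sum_ki_{s_k}(X_k,Y_k)$. Because $d_s=C_s$ on the support of $P_s^*$, the $k$-th summand has mean $C_{s_k}$ and variance $V_{s_k}$. By (F4), for every $\gamma$,
\begin{equation}
\Big|\Pr[L^*\le\gamma]-\Phi\Big(\frac{\gamma-\mu}{\tau}\Big)\Big|\le\frac{12\,b}{\tau}. \label{eq:Lstar}
\end{equation}
Apply Lemma~\ref{lem:feinstein} with $\gamma=\log M+\frac12\log n$.
\end{proof}

\subsection{Converse Part}

We first show that a shift of $\theta|\sigma^2-\tau^2|$ makes up for having variance $\sigma^2$ in place of $\tau^2$.

\begin{lemma}[Variance Mismatch]\label{lem:mismatch}
Let $Z$ be a sum of $n$ independent random variables with values in $[-b,b]$, and let $\sigma^2\ge0$ be its variance. For every real $w$,
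\begin{equation*}
\Pr\big[Z-\Exp[Z]\le w+\theta|\sigma^2-\tau^2|\big]\ge\Phi(w/\tau)-O(n^{-1/2}).
\end{equation*}
\end{lemma}

\begin{proof}
Put $w':=w+\theta|\sigma^2-\tau^2|$. The claim is immediate if $w<-u$, because then $\Phi(w/\tau)\le e^{-u^2/(2\tau^2)}\le n^{-1/2}$. It is also immediate if $w'>u$, because then the probability is at least $1-n^{-1/2}$ by (F3).

Otherwise $-u\le w\le w'\le u$. Then $|\sigma^2-\tau^2|\le2u/\theta=\tau^2/2$, so $\sigma\ge\tau/2$. Moreover,
\begin{equation*}
\frac{w}{\tau}\,\sigma\le w+\frac{u\,|\sigma-\tau|}{\tau}\le w+\frac{u\,|\sigma^2-\tau^2|}{\tau^2}\le w'.
\end{equation*}
By (F4) with $z=w/\tau$, the probability is at least $\Phi(w/\tau)-24\,b/\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
We may assume that $\theta\lambda\le1$. This holds once $n$ exceeds a threshold depending only on $W$, and smaller $n$ are covered by enlarging the constant in $O(n^{-1/2})$. Define
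\begin{equation*}
G^\pm(y^n):=\sum_{k=1}^ng_{s_k}^\pm(y_k)\qquad\text{and}\qquad\nu(y^n):=Q(y^n)\Big(e^{\theta G^+(y^n)}+e^{\theta G^-(y^n)}\Big).
\end{equation*}
Both $G^+$ and $G^-$ have mean zero under $Q$, so (F3) gives $\|\nu\|\le2e^{nb^2\theta^2/2}$.

Take any $x^n\in\cX^n$ and let $Y^n\sim\sW(\cdot|x^n)$. The sum $L:=\sum_ki_{s_k}(x_k,Y_k)$ has mean $\sum_kd_{s_k}(x_k)\le\mu$ and variance $\sigma^2:=\sum_kv_{s_k}(x_k)$. Let $G:=G^+(Y^n)$ if $\sigma\ge\tau$, and $G:=G^-(Y^n)$ otherwise. Summing~\eqref{eq:dual} over the $n$ letters gives
\begin{equation*}
|\sigma^2-\tau^2|\le\Exp[G]+\lambda\,(\mu-\Exp[L]).
\end{equation*}
Multiplying by $\theta$, and using $\theta\lambda\le1$ and $\Exp[L]\le\mu$, we obtain
\begin{equation}
\Exp[L]+\theta|\sigma^2-\tau^2|-\theta\Exp[G]\le\mu. \label{eq:key}
\end{equation}
Let $w$ be real. By Lemma~\ref{lem:mismatch}, (F3) and the union bound, the two inequalities
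\begin{equation*}
L\le\Exp[L]+w+\theta|\sigma^2-\tau^2|\qquad\text{and}\qquad G\ge\Exp[G]-u
\end{equation*}
hold together with probability at least $\Phi(w/\tau)-O(n^{-1/2})$. When they do, \eqref{eq:key} yields
\begin{equation*}
\log\frac{\sW(Y^n|x^n)}{\nu(Y^n)}\le L-\theta G\le\mu+w+\theta u.
\end{equation*}
Now choose
\begin{equation*}
\gamma:=\log M-\tfrac12nb^2\theta^2-\tfrac12\log n\qquad\text{and}\qquad w:=\gamma-\mu-\theta u,
\end{equation*}
so that $e^\gamma\|\nu\|/M\le2n^{-1/2}$. Since $x^n$ was arbitrary, Lemma~\ref{lem:vh} shows that the average error probability is at least $\Phi(w/\tau)-O(n^{-1/2})$. Finally, $n\theta^2$ and $\theta u$ are $O(\log n)$, so $w=\log M-\mu-O(\log n)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:uniform} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Since $\Phi$ is $1$-Lipschitz, the bounds in both propositions equal $\Phi((\log M-\mu)/\tau)+O(n^{-1/2}\log n)$, uniformly in $s^n$ and $M$. A code for the channel with state is a free choice of one ordinary code for each $s^n$, and the error probability of each message is the expectation of its conditional error probability given $S^n$. Taking expectations therefore gives the lower bound for the average error probability and the upper bound for the maximum error probability. The former probability never exceeds the latter, so both bounds hold for both criteria.
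\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that, for every $R\in\mathbb{R}$ and $\beta>0$,
\begin{equation}
\Lambda(\eps,\beta\,|\,R)=\sup\{r\mid K(r\,|\,R,\beta)\le\eps\}. \label{eq:general}
\end{equation}
Write $\gamma_n(r):=nR+n^\beta r$.

Suppose that $K(r\,|\,R,\beta)\le\eps$. Put $M_n:=\max\{1,\lfloor e^{\gamma_n(r)}\rfloor\}$ and $\eps_n:=\eps_n^*(M_n)$. Either $M_n=1$ and $\eps_n=0$, or $\log M_n\le\gamma_n(r)$. So Theorem~\ref{thm:uniform} gives $\eps_n\le F_n(\gamma_n(r))+o(1)$. Also $\log M_n^*(\eps_n)\ge\log M_n\ge\gamma_n(r)-\log2$. Hence $r$ is achievable.

Conversely, suppose that $r$ is achievable with error probabilities $\eps_n$, and let $r'<r$. For all large $n$ there is an $M_n$ with $\log M_n>\gamma_n(r')$ and $\eps_n^*(M_n)\le\eps_n$. Theorem~\ref{thm:uniform} gives $F_n(\gamma_n(r'))\le F_n(\log M_n)\le\eps_n+o(1)$, so $K(r'\,|\,R,\beta)\le\eps$. This proves~\eqref{eq:general}, including the cases where its value is infinite.

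Since $V(T_{S^n})\le b^2$, we have $J(r-\eta)\le K(r\,|\,0,1)\le J(r+\eta)$ for every $\eta>0$. Thus~\eqref{eq:general} with $R=0$ and $\beta=1$ gives~\eqref{eq:capacity}. In particular, $C_\eps$ lies between $\min_sC_s$ and $\max_sC_s$ and is finite. Taking $R=C_\eps$ in~\eqref{eq:general} gives the theorem.
\end{proof}

\section{Proof of the Specializations}\label{sec:special}

For Markov states we quote the Berry-Esseen theorem for Markov chains~\cite{Bolthausen} in the following form. Let $Z_1,Z_2,\dots$ be a stationary, irreducible and aperiodic Markov chain on a finite set. Let $f$ be a real function with $\sigma_f^2:=\lim_n\frac1n\Var[\sum_{k=1}^nf(Z_k)]>0$. Then
\begin{equation}
\sup_{z\in\mathbb{R}}\bigg|\Pr\bigg[\sum_{k=1}^nf(Z_k)\le n\Exp[f(Z_1)]+z\sigma_f\sqrt n\bigg]-\Phi(z)\bigg|=O(n^{-1/2}). \label{eq:markovBE}
\end{equation}
For i.i.d.\ $Z_k$ this is already contained in (F4). In this section, constants may also depend on $\eps$ and on the law of the states.

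\begin{proof}[Proof of Corollary~\ref{cor:special}]
Given $S^n$, generate $X^n$, $Y^n$ and $L^*=\sum_ki_{S_k}(X_k,Y_k)$ as in the direct part. Averaging~\eqref{eq:Lstar} over $S^n$ gives $F_n(\gamma)=\Pr[L^*\le\gamma]+O(n^{-1/2})$, uniformly in $\gamma$.

If the states are i.i.d., so are the triples $Z_k:=(S_k,X_k,Y_k)$. If the states are Markov, the triples form a stationary, irreducible and aperiodic chain on $\{(s,x,y)\mid P_s^*(x)W_s(y|x)>0\}$. In both cases $\Exp[L^*]=n\Exp[C_{S_1}]$, and the law of total variance gives
\begin{equation*}
\frac1n\Var[L^*]=\Exp[V_{S_1}]+\frac1n\Var\bigg[\sum_{k=1}^nC_{S_k}\bigg]\longrightarrow\Upsilon\ge V_{\min}>0,
\end{equation*}
because the covariances decay geometrically. By~\eqref{eq:markovBE} and Theorem~\ref{thm:uniform}, there is a sequence $\delta_n=O(n^{-1/2}\log n)$ such that, for all $M$,
\begin{equation*}
\bigg|\eps_n^*(M)-\Phi\bigg(\frac{\log M-n\Exp[C_{S_1}]}{\sqrt{n\Upsilon}}\bigg)\bigg|\le\delta_n .
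\end{equation*}
For large $n$, it follows that $\lfloor e^{\gamma_n^-}\rfloor\le M_n^*(\eps)\le e^{\gamma_n^+}$, where $\gamma_n^\pm:=n\Exp[C_{S_1}]+\sqrt{n\Upsilon}\,\Phi^{-1}(\eps\pm\delta_n)$. As $M_n^*(\eps)\ge1$, the rounding costs at most $\log2$. Since $\Phi^{-1}$ is Lipschitz near $\eps$, the expansion follows.
\end{proof}

\end{document}
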